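# A short proof of the $n^{-3/2}$ law for the disordered harmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ajanki and Huveneers proved that the mean stationary heat current through a harmonic chain of $n$ random masses, with fixed ends and Langevin baths, is of order $n^{-3/2}$. We give a short, elementary proof. By integrating over the frequency before averaging over the masses, we avoid the local limit estimates at the core of their argument. The proof uses no regularity of the mass distribution, so it also covers two-valued masses.

## 1. The result

Let $M=\operatorname{diag}(m_1,\dots,m_n)$ with $n\ge2$. Let $\Phi$ be the $n\times n$ tridiagonal matrix with $2$ on the diagonal and $-1$ next to it. The Casher–Lebowitz chain is

$$
dq_j=\frac{p_j}{m_j}\,dt,\qquad
dp_j=-(\Phi q)_j\,dt+(\delta_{j,1}+\delta_{j,n})\Big(-\lambda p_j\,dt+\sqrt{2\lambda T_jm_j}\,dw_j\Big).
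$$

Here $\lambda>0$, the bath temperatures satisfy $T_1\ge T_n>0$, and $w_1,w_n$ are independent Brownian motions. Let $J_n$ be the stationary energy current from left to right, for given masses.

**Theorem.** *Let the $m_j$ be i.i.d., not almost surely constant, with values in $[m_-,m_+]\subset(0,\infty)$. There are constants $c,C>0$, depending only on $\lambda$ and the law of $m_1$, such that for all $n\ge2$,*

$$
c\,\frac{T_1-T_n}{n^{3/2}}\ \le\ \mathbb E J_n\ \le\ C\,\frac{T_1-T_n}{n^{3/2}} .
$$

### Previous results

Casher and Lebowitz [4] derived an exact formula for $J_n$. The exponent $3/2$ was conjectured by Visscher (see [4]), and Dhar [5] supported it by heuristics and numerics. O'Connor [10] showed that frequencies bounded away from zero are negligible.

Ajanki and Huveneers [1] proved the theorem under the additional assumption that the masses have a density which is $C^1$, with bounded derivative, inside its support. They also pointed out a gap in the lower bound of [4]. Theirs is the only previous proof I know of.

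### What is new

At a small frequency $\omega$, energy is transmitted through narrow resonances. The proof in [1] fixes $\omega$ and estimates the probability of a resonance. This requires upper and lower local limit bounds, with exponential weights and at scale $\omega^2$ and below, for a degenerate non-reversible Markov chain [1, §5 and §A.3]. It also requires a joint analysis of two solutions [1, §3.2 and §6.1], and O'Connor's theorem.

None of these is used here.

* **Upper bound (§3).** The integral of the transmission across a resonance is bounded deterministically, by differentiating an arctangent. A resonance matters only if both halves of the chain have small energy at that frequency. We count such resonances using Jensen's formula and the independence of the two halves.
* **Lower bound (§4).** One variance estimate and the intermediate value theorem produce, on average, order $\sqrt n$ resonances of width of order $n^{-2}$.
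* **High frequencies (§5).** A short $L^2$ argument replaces the appeal to [10].

The new contributions are this proof and the removal of the density assumption. The only inputs are the deterministic current formula (1), which is also the starting point of [1], and textbook facts. Classical techniques are credited where they appear.

## 2. Preliminaries

Constants $c,C>0$ and those in $O(\cdot)$ depend only on $\lambda$ and the law of $m_1$, and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. Matrix norms are operator norms.

### The current

With $\gamma_j=\lambda m_j$, the formula of Casher and Lebowitz [4] is

$$
J_n=\frac{2}{\pi}(T_1-T_n)\gamma_1\gamma_n\int_0^\infty\frac{\omega^2\,d\omega}{|Z(\omega)|^2},\qquad
Z=\det\big(\Phi-\omega^2M+i\omega(\gamma_1e_1e_1^{\mathsf T}+\gamma_ne_ne_n^{\mathsf T})\big).
\tag{1}
$$

Let $D_{j,k}(\omega)$ be the principal minor of $\Phi-\omega^2M$ on the sites $j,\dots,k$, with the empty minor equal to $1$. The recursion for tridiagonal determinants gives

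$$
Q:=A_n\cdots A_1=\begin{pmatrix}D_{1,n}&-D_{2,n}\\ D_{1,n-1}&-D_{2,n-1}\end{pmatrix},
\qquad
A_j=\begin{pmatrix}2-\omega^2m_j&-1\\1&0\end{pmatrix}.
$$

Define

$$
t(\omega)=\big(\omega^{-2}D_{1,n}^2+D_{1,n-1}^2+D_{2,n}^2+\omega^2D_{2,n-1}^2\big)^{-1}.
\tag{2}
$$

This function is unchanged when the chain is reversed, and $t\le1/2$ because $\det Q=1$. Expanding $Z$ gives

$$
Z=D_{1,n}+i\omega(\gamma_nD_{1,n-1}+\gamma_1D_{2,n})-\omega^2\gamma_1\gamma_nD_{2,n-1}.
$$

The cross terms in $|Z|^2$ add up to $2\gamma_1\gamma_n\omega^2\det Q$. Hence $\omega^{-2}|Z|^2\asymp1+1/t\asymp1/t$, and it suffices to prove

$$
\mathbb E\int_0^\infty t(\omega)\,d\omega\asymp n^{-3/2}.
\tag{3}
$$

Replacing $m_j$ by $m_j/\mathbb Em_1$ and $\omega$ by $\omega\sqrt{\mathbb Em_1}$ changes the integral by a factor bounded above and below. We may therefore assume

$$
m_j=1+\xi_j,\qquad \mathbb E\xi_j=0,\qquad \mathbb E\xi_j^2=\sigma^2>0 .
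$$

### Rotation coordinates

For small $\omega$ we use the standard coordinates in which $\mathbb EA_j$ is a rotation [9, 11]. Write $\omega=2\sin(\kappa/2)$ and $\beta=2\tan(\kappa/2)$. Both $\kappa$ and $\beta$ equal $\omega+O(\omega^3)$. Put

$$
P=\begin{pmatrix}\cos\kappa&-1\\ \sin\kappa&0\end{pmatrix},\qquad
R(\kappa)=\begin{pmatrix}\cos\kappa&-\sin\kappa\\ \sin\kappa&\cos\kappa\end{pmatrix},\qquad
N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$

Since $2-\omega^2=2\cos\kappa$ and $\beta\sin\kappa=\omega^2$, direct multiplication gives

$$
PA_j=B_jP,\qquad B_j:=R(\kappa)(I-\beta\xi_jN).
\tag{4}
$$

## 3. The upper bound at low frequencies

Let $u_j(\omega)$ solve

$$
u_0=0,\qquad u_1=1,\qquad u_{j+1}=(2-\omega^2m_j)u_j-u_{j-1}.
$$

Thus $u_j=D_{1,j-1}$ for $j\ge1$. Set $\ell=\lceil n/2\rceil$ and define the energy per site of the left half by

$$
X(\omega)=\frac1\ell\sum_{j=1}^{\ell}\big[(u_j-u_{j-1})^2+\omega^2u_j^2\big].
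$$

This is a polynomial in $\omega$, positive on the real line, with $X(0)=1$. Let $\tilde u_j$ and $\tilde X$ be the same objects for the reversed chain. Put

$$
U=D_{1,\ell-1}=u_\ell,\qquad \tilde U=D_{\ell+1,n}=\tilde u_{n-\ell+1}.
$$

The pair $(X,U)$ depends only on the masses to the left of site $\ell$, and $(\tilde X,\tilde U)$ only on those to its right. So the two pairs are independent. Also, $X$ and $\tilde X$ have the same law.

We need three lemmas. The first two are deterministic.

**Lemma 1 (one resonance).** *If an open interval $I\subset(0,\infty)$ contains no zero of $U\tilde U$, then*

$$
\int_I \frac{X+\tilde X}{\omega^2}\;t\,d\omega\le\frac Cn .
$$

*Proof.* The squares of the positive zeros of $u_{n+1}=D_{1,n}$ are the eigenvalues of $M^{-1/2}\Phi M^{-1/2}$. The squares of the positive zeros of $U\tilde U$ are the eigenvalues of this matrix with row and column $\ell$ deleted. By Cauchy's interlacing theorem, $u_{n+1}$ has at most one zero in $I$.

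Away from that zero, let $G=(\Phi-\omega^2M)^{-1}$ and $u=(u_1,\dots,u_n)^{\mathsf T}$. The recursion says that $Ge_n=u/u_{n+1}$. Moreover,

$$
(\omega G)'=G+2\omega^2GMG=G(\Phi+\omega^2M)G .
$$

Therefore $F=\omega G_{nn}=\omega u_n/u_{n+1}$ satisfies

$$
(\arctan F)'=\frac{\langle u,(\Phi+\omega^2M)u\rangle}{u_{n+1}^2+\omega^2u_n^2}\ \ge\ c\,nX\,\frac{t}{\omega^2}.
$$

The inequality uses (2) and $\langle u,\Phi u\rangle=\sum_{j=1}^n(u_j-u_{j-1})^2+u_n^2$. Since $F$ has at most one pole in $I$, the integral of $(\arctan F)'$ over $I$ is at most $2\pi$. Reversing the chain gives the same bound for $\tilde X$. ∎

Lemma 1 is a form of the classical identity for the derivative of the Prüfer phase. For related uses of energy integration in conductance problems, see [2].

**Lemma 2 (counting zeros).** *Let $r>0$ and $K\in(0,\frac12]\cup[2,\infty)$. Each of the polynomials $U\cdot(X-K)$ and $\tilde U\cdot(\tilde X-K)$ has at most $C(1+nr)$ zeros in $|\omega|\le r$. The constant does not depend on $K$.*

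*Proof.* Let $\omega\in\mathbb C$ and $d_j=u_j-u_{j-1}$. Then

$$
d_{j+1}=d_j-\omega m_j(\omega u_j),\qquad \omega u_{j+1}=\omega u_j+\omega d_{j+1}.
$$

By induction, $|d_j|$ and $|\omega u_j|$ are at most $e^{Cj|\omega|}$. Hence $|X|\le2e^{Cn|\omega|}$ and $|u_j|\le je^{Cn|\omega|}$ for $1\le j\le n$. Since $u_j(0)=j$, the polynomial $p=u_j\cdot(X-K)$ satisfies

$$
\Big|\frac{p(\omega)}{p(0)}\Big|\le\frac{2+K}{|1-K|}\,e^{Cn|\omega|}\le5e^{Cn|\omega|}.
$$

By Jensen's formula, the number of zeros of $p$ in $|\omega|\le r$ is at most $\log_2\max_{|\omega|=2r}|p(\omega)/p(0)|$. This is at most $C(1+nr)$. The same argument applies to the reversed chain. ∎

The third lemma is a weak-disorder expansion in the manner of Pastur and Figotin [11]. It plays the role of [1, Proposition 4.1]. What matters about the exponent $5/4$ is that it lies strictly between $1$ and $3/2$.

**Lemma 3 (growth of energy).** *There is $\omega_0\in(0,1]$ such that*

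$$
\mathbb E\,X(\omega)^{-5/4}\le Ce^{-cn\omega^2}\qquad(0<\omega\le\omega_0).
$$

*Proof.* Let $y_j=e^{i\kappa}u_j-u_{j-1}$. By (4),

$$
y_{j+1}=e^{i\kappa}(y_j-\beta\xi_j\operatorname{Im}y_j),\qquad |y_1|=1 .
$$

For small $\omega$ no $y_j$ vanishes. The ratios $\rho_j=|y_{j+1}/y_j|^2$ and suitably chosen arguments $\theta_j=\arg y_j$ satisfy

$$
\rho_j=1-\beta\xi_j\sin2\theta_j+\beta^2\xi_j^2\sin^2\theta_j,\qquad
\theta_{j+1}=\theta_j+\omega(1+\xi_j\sin^2\theta_j)+O(\omega^2).
\tag{5}
$$

We have $|y_j|^2=(u_j-u_{j-1})^2+\omega^2u_ju_{j-1}$ and $\sum_{j\le\ell}u_ju_{j-1}\le\sum_{j\le\ell}u_j^2$. The inequality of arithmetic and geometric means therefore gives

$$
X\ge\frac1\ell\sum_{j=1}^\ell|y_j|^2\ge\prod_{j=1}^{\ell-1}\rho_j^{\,1-j/\ell}.
\tag{6}
$$

Let $\mathbb E_j$ denote expectation conditional on $m_1,\dots,m_{j-1}$, which determine $\theta_j$. By (5) and Taylor's formula, uniformly in $0\le s\le5/4$,

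$$
\begin{aligned}
\mathbb E_j\,\rho_j^{-s}
&=1+\sigma^2\omega^2\Big(\tfrac{s(s+1)}2\sin^22\theta_j-s\sin^2\theta_j\Big)+O(\omega^3)\\
&=1+\omega^2\Big(\tfrac{\sigma^2}4s(s-1)-g_s'(\theta_j)\Big)+O(\omega^3),
\end{aligned}
$$

where

$$
g_s(\theta)=\sigma^2\Big(\tfrac{s(s+1)}{16}\sin4\theta-\tfrac s4\sin2\theta\Big).
$$

To cancel the oscillating term $g_s'$, note that (5) also gives

$$
e^{\omega[g_s(\theta_{j+1})-g_s(\theta_j)]}=1+\omega^2g_s'(\theta_j)(1+\xi_j\sin^2\theta_j)+O(\omega^3).
$$

Since $\rho_j^{-s}=1+O(\omega)$ and $\mathbb E_j\xi_j=0$, we obtain

$$
\mathbb E_j\Big[\rho_j^{-s}\,e^{\omega[g_s(\theta_{j+1})-g_s(\theta_j)]}\Big]
\le\exp\Big(\tfrac{\sigma^2}4s(s-1)\omega^2+C\omega^3\Big).
\tag{7}
$$

Take $s=s_j=\frac54(1-j/\ell)$. The sum $\sum_{j<\ell}[g_{s_j}(\theta_{j+1})-g_{s_j}(\theta_j)]$ is $O(1)$ by summation by parts, because $\|g_{s_j}-g_{s_{j+1}}\|_\infty\le C/\ell$. Also,

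$$
\sum_{j=1}^{\ell-1}s_j(s_j-1)=\Big(\frac{25}{48}-\frac58\Big)\ell+O(1)=-\frac{5\ell}{48}+O(1).
$$

Use (6), and then (7) successively for $j=\ell-1,\dots,1$. This yields

$$
\mathbb EX^{-5/4}\le\mathbb E\prod_{j=1}^{\ell-1}\rho_j^{-s_j}\le C\exp\Big(-\tfrac{5}{192}\sigma^2\ell\omega^2+C\ell\omega^3\Big).
$$

The lemma follows for $\omega_0$ small enough. ∎

We now combine the lemmas. Testing one half of a system at frequencies determined by the other half is the usual way to exclude double resonances in localization theory [3, 6].

**Proposition 4.** $\displaystyle\mathbb E\int_0^{\omega_0}t\,d\omega\le Cn^{-3/2}$.

*Proof.* Fix $0<\varepsilon\le\omega_0/2$ and a level $K\in\mathcal K:=\{2\cdot4^k:k\in\mathbb Z\}$. Let $\mathcal Z$ consist of the point $\varepsilon$ and the zeros of $U\cdot(X-K)$ in $(\varepsilon,2\varepsilon)$. Let $\tilde{\mathcal Z}$ consist of the zeros of $\tilde U\cdot(\tilde X-K)$ in $(\varepsilon,2\varepsilon)$.

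These points cut $(\varepsilon,2\varepsilon)$ into open intervals. On each interval Lemma 1 applies, and both $X-K$ and $\tilde X-K$ have constant sign. Let $\nu_K$ be the number of intervals on which both are negative. Counting these intervals by their left endpoints gives

$$
\nu_K\le\sum_{z\in\mathcal Z}\mathbf 1\{\tilde X(z)\le K\}+\sum_{z\in\tilde{\mathcal Z}}\mathbf 1\{X(z)\le K\}.
$$

The set $\mathcal Z$ is independent of $\tilde X$, and $\tilde{\mathcal Z}$ is independent of $X$. By Lemma 2, each set has at most $C(1+n\varepsilon)$ points. Conditioning on the relevant set in each sum, and then using Lemma 3 and Markov's inequality, we get

$$
\mathbb E\nu_K\le C(1+n\varepsilon)\sup_{\varepsilon\le\omega\le2\varepsilon}\mathbb P\big(X(\omega)\le K\big)
\le C(1+n\varepsilon)\min\big\{1,(K/K_*)^{5/4}\big\},
\tag{8}
$$

where $K_*=e^{cn\varepsilon^2}$.

Every $\omega\in(\varepsilon,2\varepsilon)$ satisfies $K/4\le\max(X,\tilde X)<K$ for exactly one $K\in\mathcal K$. Apart from finitely many points, the frequencies belonging to a given $K$ lie in the $\nu_K$ intervals just counted. By Lemma 1, they contribute at most $C\varepsilon^2\nu_K/(nK)$ to $\int t\,d\omega$. Hence (8) gives

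$$
\mathbb E\int_\varepsilon^{2\varepsilon}t\,d\omega
\le C\Big(\frac{\varepsilon^2}n+\varepsilon^3\Big)\sum_{K\in\mathcal K}\frac{\min\{1,(K/K_*)^{5/4}\}}K
\le C\Big(\frac{\varepsilon^2}n+\varepsilon^3\Big)e^{-cn\varepsilon^2}.
$$

In the last step, the sums over $K\le K_*$ and over $K>K_*$ are both geometric and at most $C/K_*$.

Finally, sum over $\varepsilon=2^{-k}\omega_0$ with $k\ge1$. For $p=2,3$, splitting at $\varepsilon=n^{-1/2}$ shows that $\sum_\varepsilon\varepsilon^pe^{-cn\varepsilon^2}\le Cn^{-p/2}$. The total is at most $C(n^{-2}+n^{-3/2})$. ∎

## 4. The lower bound

For $\omega\le\delta n^{-1/2}$ with $\delta$ small, the transfer matrix is typically close to a rotation in the coordinates (4). Transfer matrix bounds in such a window also underlie the transport estimates of [7].

**Proposition 5.** $\displaystyle\mathbb E\int_0^\infty t\,d\omega\ge cn^{-3/2}$.

*Proof.* **Step 1: a variance estimate.** The matrix $W(\kappa)=B_n\cdots B_1$ is analytic for complex $|\kappa|\le1$, and $\|R(\kappa)\|=e^{|\operatorname{Im}\kappa|}$. Expanding the product gives

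$$
W=\sum_{\Lambda\subset\{1,\dots,n\}}(-\beta)^{|\Lambda|}\Big(\prod_{j\in\Lambda}\xi_j\Big)W_\Lambda .
$$

The matrices $W_\Lambda$ are deterministic, with $\|W_\Lambda\|\le e^{n|\operatorname{Im}\kappa|}$ and $W_\emptyset=R(n\kappa)$. The monomials $\prod_{j\in\Lambda}\xi_j$ are orthogonal, with second moments $\sigma^{2|\Lambda|}$. Passing through the Hilbert–Schmidt norm, we find that $\Delta=W-R(n\kappa)$ satisfies

$$
\mathbb E\|\Delta(\kappa)\|^2\le2e^{2n|\operatorname{Im}\kappa|}\big((1+\sigma^2|\beta|^2)^n-1\big).
\tag{9}
$$

Let $0<\delta\le1/(2\pi)$, and set

$$
h=\frac1{n+1},\qquad \kappa_k=\pi kh\qquad(1\le k\le\delta\sqrt n).
$$

Then $\kappa_k\le1/2$. On the circle $|\kappa-\kappa_k|=3h$ we have $|\kappa|\le2\pi\delta/\sqrt n$ and $n|\operatorname{Im}\kappa|\le3$. So (9) gives $\mathbb E\|\Delta\|\le C\delta$ on this circle, with $C$ independent of $\delta$. Cauchy's integral formulas for $\Delta$ and $\Delta'$ now give

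$$
\mathbb E\sup_{|\kappa-\kappa_k|\le2h}\big(\|\Delta\|+h\|\Delta'\|\big)\le C\delta .
$$

Fix $\delta$ so that $C\delta\le1/4$. Then the event $E_k$ that this supremum is at most $1/2$ has probability at least $1/2$.

**Step 2: on $E_k$ there is a resonance near $\kappa_k$.** Let $\kappa$ be real, with $|\kappa-\kappa_k|\le2h$. By (4) we have $Q=P^{-1}WP$, that is,

$$
(\sin\kappa)\,Q=\begin{pmatrix}0&1\\-\sin\kappa&\cos\kappa\end{pmatrix}W\begin{pmatrix}\cos\kappa&-1\\ \sin\kappa&0\end{pmatrix}.
\tag{10}
$$

The upper left entry is

$$
f(\kappa):=(\sin\kappa)\,D_{1,n}=(0,1)\,W\,(\cos\kappa,\sin\kappa)^{\mathsf T}.
$$

On $E_k$ we therefore have

$$
\|W\|\le\tfrac32,\qquad |f'|\le Cn,\qquad |f(\kappa)-\sin((n+1)\kappa)|\le\tfrac12 .
$$

Since $\sin1>1/2$, the values $f(\kappa_k-h)$ and $f(\kappa_k+h)$ have opposite signs. So $f$ has a zero $\kappa_*$ between these points. On the interval

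$$
I_k=\{\kappa:|\kappa-\kappa_*|\le h\kappa_k^2\}\subset[\kappa_k-\tfrac54h,\ \kappa_k+\tfrac54h]
$$

we have $\omega\asymp\sin\kappa\asymp\kappa_k$ and $|f|\le C\kappa_k^2$. Thus $|D_{1,n}|\le C\omega$ on $I_k$.

In (10), the two rows of the left factor are unit vectors at distance at most $\kappa$. Up to sign, the same is true of the two columns of the right factor. So on $I_k$ every entry of $Q$ has modulus at most

$$
\frac{|f|+2\kappa\|W\|}{\sin\kappa}\le C .
$$

By (2), $t\ge c$ on $I_k$.

**Step 3: summation.** The intervals $I_k$ are disjoint, since $5/2<\pi$, and $d\omega/d\kappa\ge1/2$ on them. Hence for $n\ge\delta^{-2}$,

$$
\mathbb E\int_0^\infty t\,d\omega\ge c\sum_{1\le k\le\delta\sqrt n}\mathbb P(E_k)\,h\kappa_k^2
\ge\frac c{n^3}\sum_{1\le k\le\delta\sqrt n}k^2\ge cn^{-3/2}.
$$

The finitely many remaining $n$ are covered by decreasing $c$, because $t>0$. ∎

## 5. High frequencies

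For this range, [1] quotes O'Connor [10]. We give a direct proof. The operator below goes back to Kunz and Souillard [8], and norm bounds of this kind for singular distributions go back to Shubin, Vakilian and Wolff [12].

**Proposition 6.** $\displaystyle\mathbb E\int_{\omega_0}^\infty t\,d\omega\le Ce^{-cn}$.

*Proof.* Let $\omega_1=\sqrt{8/m_-}$. For $\omega\ge\omega_1$ we have $\omega^2M-\Phi\ge4(\omega/\omega_1)^2$ as quadratic forms. Hence

$$
t\le\omega^2D_{1,n}^{-2}\le16^{-n}\omega^2(\omega_1/\omega)^{4n},
$$

and these frequencies contribute at most $C16^{-n}$.

On $[\omega_0,\omega_1]$ we have $t\le C\|Q\|^{-2}\le C\|Q\|^{-1}$. It remains to show that $\mathbb E\|Q\|^{-1}\le Ce^{-cn}$, uniformly on this interval.

Put $a_j=2-\omega^2m_j$. On real $L^2(\mathbb R)$ define

$$
\tau_a\varphi(x)=\varphi(x+a),\qquad V\varphi(x)=|x|^{-1}\varphi(-1/x),\qquad S=\mathbb E\,\tau_{a_1}.
$$

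The operators $\tau_a$ and $V$ are isometries, and $\|S\|\le1$. For $\varphi_0(x)=(1+x^2)^{-1/2}$, induction gives

$$
(V\tau_{a_1}\cdots V\tau_{a_n}\varphi_0)(x)=\big|Q\,(x,1)^{\mathsf T}\big|^{-1}\ge\|Q\|^{-1}\varphi_0(x).
$$

Take expectations, using independence, and then $L^2$ norms. This gives

$$
\mathbb E\|Q\|^{-1}\le\|(VS)^n\|\le\|SVS\|^{\lfloor n/2\rfloor}.
$$

So it suffices to prove $\|SVS\|\le1-c$.

Let $\|\varphi\|\le1$. For every $x\in\mathbb R$ and $b\ge0$,

$$
\int_x^{x+b}\varphi^2=\int_x^\infty\big(\varphi^2-(\tau_b\varphi)^2\big)\le2\|\varphi-\tau_b\varphi\|.
$$

Take $b=|a_1-a_2|$, and let $I$ be any fixed interval of length $2$. If $b>0$, then $I$ is covered by at most $(2+b)/b$ intervals of length $b$. So in all cases

$$
\frac b{2+b}\int_I\varphi^2\le2\|\tau_{a_1}\varphi-\tau_{a_2}\varphi\|.
$$

We have $\mathbb E[b/(2+b)]\ge c$, because $b\ge\omega_0^2|m_1-m_2|$ and the masses are not constant. Also $\mathbb E\|\tau_{a_1}\varphi-\tau_{a_2}\varphi\|^2=2\|\varphi\|^2-2\|S\varphi\|^2$. Taking expectations therefore gives

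$$
\int_I\varphi^2\le C\sqrt{1-\|S\varphi\|^2}.
\tag{11}
$$

Now let $\psi=VS\varphi$ and $r=\|S\psi\|^2$. The isometry $V$ exchanges $[-1,1]$ with its complement. By convexity, and by (11) applied to $\varphi$ and to $\psi$,

$$
r\le\|S\varphi\|^2=\int_{-1}^1(S\varphi)^2+\int_{-1}^1\psi^2
\le\mathbb E\int_{a_1-1}^{a_1+1}\varphi^2+\int_{-1}^1\psi^2\le C\sqrt{1-r}.
$$

This forces $r\le1-c$, as required. ∎

Propositions 4, 5 and 6 give (3), and the theorem is proved.
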